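\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}
\newcommand{\C}{\underline{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\otr}{\otimes_{tr}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Relative duality by excision]{Relative duality for Voevodsky motives by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be a field admitting resolution of singularities. For disjoint closed subsets $Y,Z$ of
a smooth proper $k$-variety $X$ of pure dimension $n$, Barbieri-Viale and Kahn
\cite[Th.~3.1]{bvk} proved that the Gysin map of the diagonal induces an isomorphism
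\[M(X-Z,Y)\iso M(X-Y,Z)^*(n)[2n]\]
in $DM_{gm}(k)$. This note gives a simpler proof of their theorem, for the same map and under
the same hypotheses (Theorem \ref{main}).

The idea is to begin with Alexander duality: if $B$ is a proper closed subset of a smooth
variety $X$, the Thom class of the diagonal puts $M(B)$ in duality with the motive with
supports $M^B(X)$. Up to smaller closed subsets, excision identifies $B\subset X$ with
$P\times 0\subset P\times\A^c$ for a smooth projective $P$, and there the assertion is
Poincar\'e duality for $P$. Relative duality then follows from the five lemma.

The proof in \cite{bvk} goes through motives with compact supports. It shows that a duality map
for them is independent of a compactification and commutes with Gysin morphisms, which requires
the composition law of extended Gysin morphisms. None of these steps is needed here. As in
\cite{bvk}, we take for granted duality for smooth projective varieties; the other tools are
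excision and the naturality of the purity isomorphism. We do not use the duality theorems of
\cite[\S 4.3]{voe}. Nor do we use the six operations, on which rest the Verdier duality argument
for cohomology in \cite[Lemma 2.6]{bvs} and the related results in stable homotopy theory of
\cite{ddo}. For another treatment of the case of compact supports, see \cite{bv}.

Our pairing is the motivic form of the slant product used for manifolds in
\cite[Ch.~6, \S 2]{spanier}, and the \'etale neighbourhood in Proposition \ref{alex} is taken
from the proof of homotopy purity by Morel and Voevodsky \cite[\S 3, Th.~2.23]{mv}. The reduction
to a single closed subset, and the use of a desingularisation which maps to $X$ without being
embedded in it, already occur in \cite{bvk}. As a by-product we answer a question asked there
(Remark \ref{cap}).

Notation is that of \cite{voe}. Schemes are separated of finite type over $k$, and closed
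subsets carry their reduced structure. By the hypothesis on $k$, this field is perfect and every
proper integral scheme receives a birational morphism from a smooth projective one.

\section{Motives of pairs and excision}

Presheaves with transfers have a right exact tensor product $\otr$, with
$L(V)\otr L(W)=L(V\times W)$ for $V,W$ smooth. Nisnevich sheafification followed by $\C_*$ is a
triangulated $\otimes$-functor from their bounded above derived category to $DM_-^{eff}(k)$
(\cite[\S 3.2]{voe}, \cite[Lect.~8 and 14]{mvw}). Since the derived tensor product maps
naturally to $\otr$, a map of complexes $E\otr F\to Q$ induces a pairing of the associated
motives.

\begin{defn} A \emph{pair} $(B,A)$ in a scheme $V$ consists of subsets
$A\subseteq B\subseteq V$, each of which is open or closed in $V$. We put $L(B,A)=L(B)/L(A)$ and
write $M(B,A)$ for the associated motive. For $S\subseteq V$ closed, $M^S(V)=M(V,V-S)$.
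\end{defn}

These motives are geometric \cite[4.1.4]{voe} and $DM_{gm}(k)$ is rigid \cite[App.~B]{hk}, so
their duals make sense. We need the two standard forms of excision.

\begin{itemize}
\item[(E1)] If $q:P\to B$ is proper and is an isomorphism over the complement of a closed subset
$A$, then $M(P,q^{-1}(A))\iso M(B,A)$ \cite[4.1.3]{voe}.
\item[(E2)] If $f:W\to V$ is an \'etale morphism of smooth schemes, $S\subseteq V$ is closed and
$f^{-1}(S)\iso S$, then $M^{f^{-1}(S)}(W)\iso M^S(V)$ \cite[Prop.~1.4]{deg1}.
\end{itemize}

Let $(B,A)$ and $(B',A')$ be pairs in smooth schemes $V$ and $W$, and let
$\Gamma\subseteq V\times W$ be a closed subset which meets neither $A\times B'$ nor
$B\times A'$. The external product of finite correspondences with values in $A$ and $B'$, or in
$B$ and $A'$, has values in $V\times W-\Gamma$. By right exactness we get a map
\[L(B,A)\otr L(B',A')\to L(V\times W,V\times W-\Gamma),\]
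whence a product, natural in all the data,
\begin{equation}\label{prod}
M(B,A)\otimes M(B',A')\to M^\Gamma(V\times W).
\end{equation}
The special case $M^S(V)\otimes M^{S'}(W)\to M^{S\times S'}(V\times W)$ is an isomorphism, by
Mayer--Vietoris for the open subsets $(V-S)\times W$ and $V\times(W-S')$.

\section{Thom classes}

Let $\Gamma$ be a smooth closed subscheme of pure codimension $n$ in a smooth scheme $V$. Its
\emph{Thom class} is the composite
\[\tau_\Gamma:M^\Gamma(V)\iso M(\Gamma)(n)[2n]\by{\pi}\Z(n)[2n]\]
of the purity isomorphism \cite[Prop.~1.12]{deg1} with the projection. A pairing
$E\otimes F\to\Z(n)[2n]$ is \emph{perfect} if its adjoint $E\to F^*(n)[2n]$ is an isomorphism in
$DM_{gm}(k)$; by rigidity, this condition is symmetric in $E$ and $F$. We shall use the
following facts.

\begin{itemize}
\item[(T1)] If $f:V'\to V$ is a morphism of smooth schemes and $\Gamma'=\Gamma\times_VV'$ is
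smooth of pure codimension $n$, then $\tau_{\Gamma'}=\tau_\Gamma\circ f_*$
\cite[Prop.~1.12 (1)]{deg1}.
\item[(T2)] If $P$ is smooth projective of pure dimension $m$, with diagonal $\Delta_P$, then
\[\varepsilon_P:M(P)\otimes M(P)\to M^{\Delta_P}(P\times P)\by{\tau_{\Delta_P}}\Z(m)[2m]\]
is perfect (\cite[\S 2.3]{deg1} or \cite[Th.~5.23]{deg2}).
\end{itemize}

\section{Relative duality}

Let $X$ be smooth of pure dimension $n$, not necessarily proper, and let
$\Delta\subseteq X\times X$ be the diagonal. For any pair $(B,A)$ in $X$, it meets neither
$A\times(X-A)$ nor $B\times(X-B)$. Hence \eqref{prod} yields a pairing
\begin{equation}\label{pair}
M(B,A)\otimes M(X-A,X-B)\to M^\Delta(X\times X)\by{\tau_\Delta}\Z(n)[2n].
\end{equation}

\begin{defn} The pair $(B,A)$ is \emph{good} in $X$ if \eqref{pair} is perfect. We call $B$ good
if $(B,\emptyset)$ is.
\end{defn}

If $Y,Z\subseteq X$ are closed and disjoint, the pairing of $(X-Y,Z)$ has an adjoint
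\[\alpha_X^{Y,Z}:M(X-Z,Y)\to M(X-Y,Z)^*(n)[2n].\]
This is the map of \cite[\S 3]{bvk}. Indeed, the pairing defined there is the product with
values in $M^{\Delta\cap V}(V)$, where $V=(X-Y)\times(X-Z)$, followed by $\tau_{\Delta\cap V}$.
It agrees with \eqref{pair} by (T1) for the open immersion $V\to X\times X$.

\begin{thm}[Barbieri-Viale--Kahn]\label{main} For $X$ proper, $\alpha_X^{Y,Z}$ is an
isomorphism.
\end{thm}

\section{Proof of Theorem \protect\ref{main}}

\begin{lemma}\label{formal} a) $(B,A)$ is good if and only if $(X-A,X-B)$ is.\\
b) If two of the pairs $(B,A)$, $(C,A)$, $(C,B)$ are good, where $A\subseteq B\subseteq C$, then
so is the third.
\end{lemma}

\begin{proof} a) By (T1), $\tau_\Delta$ is invariant under the exchange of the factors of
$X\times X$. So the two pairings are transposes of each other.

b) Write $E'\to E\to E''$ and $F'\to F\to F''$ for the short exact sequences
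\begin{gather*}
L(B,A)\to L(C,A)\to L(C,B),\\
L(X-B,X-C)\to L(X-A,X-C)\to L(X-A,X-B),
\end{gather*}
and put $Q=L(X\times X,X\times X-\Delta)$. The product $\varphi:E\otr F\to Q$ vanishes on
$E'\otr F'$ and induces the products $E'\otr F''\to Q$ and $E''\otr F'\to Q$. Keep the same
letters for the associated motives and let $D=(-)^*(n)[2n]$. The three pairings give a diagram
\begin{equation}\label{ladder}
\begin{CD}
E'@>>> E@>>> E''@>\partial>> E'[1]\\
@VVV @VVV @VVV @VVV\\
DF''@>>> DF@>>> DF'@>>> (DF'')[1]
\end{CD}
\end{equation}
whose first two squares commute. The third commutes up to sign provided that the composites
\[E''\otimes F''\by{\partial\otimes1}E'[1]\otimes F''\to Q[1],\qquad
E''\otimes F''\by{1\otimes\partial}E''\otimes F'[1]\to Q[1]\]
agree up to sign. To see that they do, replace $E''$ and $F''$ by the complexes $[E'\to E]$ and
$[F'\to F]$. Their tensor product is
\[E'\otr F'\to (E'\otr F)\oplus(E\otr F')\by{d}E\otr F,\]
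in degrees $-2,-1,0$. Up to sign, the composites are given by the two components of $\varphi d$,
and their sum $\varphi d$ is null-homotopic via $\varphi$. Now apply $\Hom(N,-)$ to
\eqref{ladder}, for all $N\in DM_{gm}(k)$, and use the five lemma.
\end{proof}

\begin{lemma}\label{model} If $P$ is smooth, projective and connected, then $P\times0$ is good
in $P\times\A^c$.
\end{lemma}

\begin{proof} Put $X=P\times\A^c$. The inclusion $(P\times0)\times X\to X\times X$ pulls
$\Delta$ back to $\Delta_P\times0\subseteq P\times P\times\A^c$. By (T1), the pairing of
$P\times 0$ is therefore
\[M(P)\otimes M(P)\otimes M^0(\A^c)\to M^{\Delta_P}(P\times P)\otimes M^0(\A^c)
\xrightarrow{\tau_{\Delta_P\times0}}\Z(n)[2n].\]
Each of $\tau_{\Delta_P\times0}$ and $\tau_{\Delta_P}\otimes\tau_0$ is an isomorphism onto
$M(P)(n)[2n]$ followed by the projection $\pi$, and $\pi$ generates
\[\Hom_{DM_{gm}^{eff}(k)}(M(P)(n)[2n],\Z(n)[2n])\simeq CH^0(P)=\Z\]
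\cite[Rem.~1.9]{deg1}. So these two classes generate the same infinite cyclic group, and the
pairing is $\pm\varepsilon_P\otimes\tau_0$. It is perfect by (T2), since
$\tau_0:M^0(\A^c)\to\Z(c)[2c]$ is an isomorphism.
\end{proof}

\begin{prop}[Alexander duality]\label{alex} Let $X$ be smooth of pure dimension $n$. Every
closed subset $B\subseteq X$ which is proper over $k$ is good.
\end{prop}

\begin{proof} The empty set is good. We use induction, for all $X$ at once, first on $m=\dim B$
and then on the number of irreducible components of $B$ of dimension $m$. Choose such a
component $B_0$ and a birational morphism $q:P\to B_0$ with $P$ smooth and projective. Put
$c=n-m$ and $X'=P\times\A^c$, and view $P$ in $X'$ as $P\times0$.

Let $U\subseteq X$ be an open neighbourhood of the generic point of $B_0$, and $S=U\cap B$. If
$U$ is small enough, then $S$ is smooth and contained in $B_0$, $q$ is an isomorphism over $S$,
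and $S$ is the inverse image of $\A^m\times0$ under an \'etale map $U\to\A^m\times\A^c$
\cite[17.12.2]{ega}. We regard $S$ also as an open subset of $P$, and put $A=B-S$, $T=P-S$.

In $U\times_{\A^n}(S\times\A^c)$, the inverse images of $S\subseteq U$ and of $S\times0$ are both
equal to $S\times_{\A^m}S$. As $S\to\A^m$ is \'etale, this closed subscheme is the disjoint
union of the diagonal $S$ and another closed subscheme. Removing the latter, we obtain a smooth
scheme $W$, containing $S$ as a closed subscheme, and \'etale maps
\[X\overset{f}{\longleftarrow}W\by{g}X'\]
with $f^{-1}(B)=S=g^{-1}(P)$ as schemes, both inducing the identity on $S$. By (E1) and (E2), the
maps
\begin{align*}
q_*\otimes f_*&:M(P,T)\otimes M^S(W)\to M(B,A)\otimes M(X-A,X-B),\\
1\otimes g_*&:M(P,T)\otimes M^S(W)\to M(P,T)\otimes M(X'-T,X'-P)
\end{align*}
are isomorphisms.

The inverse images in $P\times W$ of the diagonals of $X$ and $X'$ are $P\times_XW$ and
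$P\times_{X'}W$. Both are the diagonally embedded copy $\Gamma$ of $S$, which is smooth of
codimension $n$. By (T1) and the naturality of \eqref{prod}, the pairings of $(B,A)$ and of
$(P,T)$ thus pull back to one and the same map
\[M(P,T)\otimes M^S(W)\to M^\Gamma(P\times W)\by{\tau_\Gamma}\Z(n)[2n].\]
Hence $(B,A)$ is good in $X$ if and only if $(P,T)$ is good in $X'$.

In $X'$, the subset $P$ is good by Lemma \ref{model} and $T$ is good by induction. So $(P,T)$ is
good by Lemma \ref{formal} b), and therefore $(B,A)$ is good. Since $A$ is good by induction,
Lemma \ref{formal} b) shows that $B$ is good.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}] As $X$ is proper, $X$, $Y$ and $Z$ are good by
Proposition \ref{alex}. By Lemma \ref{formal} b) the pair $(X,Y)$ is good, so $X-Y$ is good by
Lemma \ref{formal} a). Applying Lemma \ref{formal} b) to $\emptyset\subseteq Z\subseteq X-Y$, we
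conclude that $(X-Y,Z)$ is good.
\end{proof}

\begin{rk}\label{cap} In \cite[Rem.~4.6]{bvk}, the authors ask for a canonical pairing
$M^Z(X)\otimes M(Z)\to\Z(n)[2n]$ compatible with $\alpha_X^{Y,Z}$. The pairing \eqref{pair} of
$(X,X-Z)$ is one. It does not depend on $Y$, and the compatibility is diagram \eqref{ladder} for
$Y\subseteq X-Z\subseteq X$.
\end{rk}

\end{document}
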